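\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CUT}{\mathrm{CUT}}
\DeclareMathOperator{\Ann}{Ann}

\title{The Triangle Facets Do Not Dominate\\ the Ridge Graph of the Cut Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Deza and Deza (1994) that every facet of
the cut polytope $\CUT_n$ is adjacent to a triangle facet.  The
conjecture fails for all large $n$, and adding other inequalities on a
bounded number of nodes does not repair it.  For all $s$ and $r$ and all
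large $n$, we construct a facet $F$ such that every facet supported on at
most $s$ nodes meets $F$ in a face of dimension at most $\dim F-r$.
\end{abstract}

\section{Introduction}

The cut polytope $\CUT_n$ is the convex hull of the incidence vectors of
the cuts of the complete graph on $n$ nodes.  Its facets supply cutting
planes for the maximum cut problem, and they determine which finite
metric spaces embed isometrically in $\ell_1$ \citep[see][]{BM86,DL97}.
The simplest facets are given by the triangle inequalities, which involve
three nodes.  They suffice only for $n\le 4$, and $\CUT_8$ already has
$217{,}093{,}472$ facets \citep{CR01,DD16}.

Two facets are adjacent if their intersection is a ridge, that is, a
facet of each of them.  The resulting \emph{ridge graph} is the graph of
the dual polytope.  The adjacency decomposition method of \citet{CR01}
enumerates facets by walking through this graph.  \citet{DD94} described
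it for $n\le 7$, and the following conjecture goes back to their paper
\citep[see also][]{DL97,DD16}: \emph{every facet of $\CUT_n$ is adjacent
to a triangle facet.}  The triangle facets form a single orbit under the
symmetries of $\CUT_n$.  The conjecture therefore says that every facet
can be found, up to symmetry, by rotating one fixed triangle inequality
about a ridge.

\citet{DD16} verified the conjecture for $n=8$.  They also looked for a
counterexample among more than $10{,}000$ simplex facets for each of
$n=10,11,12$, and found none.  The analogous conjecture of Laurent and
Poljak, that every fractional vertex of the metric polytope is adjacent
to a cut, was refuted in a computer search by \citet{DI07}.  Their
example concerns a different polytope and does not decide the question
for $\CUT_n$.

This paper has two aims.  The first is to show that the conjecture is
false for all large $n$.  In fact we construct facets that are adjacent
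to no facet of bounded support, and whose intersections with all such
facets have arbitrarily large codimension.  It follows that no symmetric
family of polynomially many facets dominates the ridge graph.

The second aim is to give a way of controlling the neighbors of a facet
without knowing all of its vertices.  We use simultaneous lifting, in
which several variables are added to an inequality at once
\citep{Zem78}; for lifting methods specific to cuts, see \citet{DDL94}.
We prescribe the new inequality on several subcubes, and take its
remaining coefficients from a vertex of an auxiliary polyhedron.  This
vertex may be degenerate.  We show that, if the prescribed data are
generic, the degeneracy cannot affect the subcubes.

We proceed as follows.  Section~\ref{sec:cuts} translates adjacency into
a statement about zeros of quadratic functions on the cube.
Section~\ref{sec:lift} states the main theorem and proves the lifting
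theorem on which it rests.  Section~\ref{sec:data} constructs the data
for the lifting and completes the proof.

\section{Cut polytopes and quadratic functions}\label{sec:cuts}

In this section we fix notation and prove two elementary lemmas.  Our
general reference for cut polytopes is \citet{DL97}.

Let $V$ be a set of $n$ nodes.  A \emph{sign vector} $w\in\{\pm1\}^V$
defines a cut $\delta(w)$, with coordinates
$\delta(w)_{pp'}=(1-w_pw_{p'})/2$ indexed by the pairs of distinct nodes.
The convex hull of these points is $\CUT_n$, and it has dimension
$\binom n2$.  We write $\one$ for a vector all of whose entries are $1$.

Let $\Q_V$ be the space of functions on $\{\pm1\}^V$ spanned by the
constant $1$ and the products $w_pw_{p'}$.  Its elements are even, and it
contains the product of any two linear forms.  Composition with $\delta$
identifies the affine functions on $\R^{\binom n2}$ with $\Q_V$.  Thus the
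inequalities that hold on $\CUT_n$ correspond to the nonnegative
functions in $\Q_V$, which we call \emph{valid}.  The zeros of a function
$f$ on the cube are its \emph{roots}, and $Z(f)$ denotes the set of
roots.  A valid $f$ defines the face $F(f)$ with vertices $\delta(w)$,
$w\in Z(f)$.

The \emph{support} of $f$ is the set of nodes that occur in a product
$w_pw_{p'}$ with nonzero coefficient.  The function defining a facet is
unique up to a positive factor, so we may speak of the support of a
facet.  The \emph{triangle facets} are defined by the functions
\[
1+w_1w_2+w_1w_3+w_2w_3
\]
and their images under permutations and sign changes of the variables.
These operations are symmetries of $\CUT_n$, and the sign changes are
called \emph{switchings}.

For $Z\subseteq\{\pm1\}^V$, let $\Ann(Z)$ be the space of functions in
$\Q_V$ that vanish on $Z$.  Then
\begin{equation}\label{eq:dim}
\dim\operatorname{conv}\delta(Z)=\binom n2-\dim\Ann(Z),
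\end{equation}
where the empty set has dimension $-1$.  In particular, a nonzero valid
$f$ defines a facet if and only if it spans $\Ann(Z(f))$.

\begin{lem}\label{lem:codim}
Let $f$ define a facet and let $g$ be valid.  Suppose that
$h_1,\dots,h_r\in\Q_V$ vanish on $Z(f)\cap Z(g)$ and that their
restrictions to $Z(f)$ are linearly independent.  Then
\[
\dim\bigl(F(f)\cap F(g)\bigr)\le\dim F(f)-r .
\]
\end{lem}

\begin{proof}
The functions $f,h_1,\dots,h_r$ are linearly independent elements of
$\Ann(Z(f)\cap Z(g))$.  Now apply (\ref{eq:dim}).
\end{proof}

To use this lemma we need points at which $g$ is positive.  Such a point
can always be found next to $\one$.

\begin{lem}\label{lem:flip}
If $g$ is valid and nonzero, then $g(w^*)>0$ for some $w^*$ that is
either $\one$ or is obtained from $\one$ by changing the sign of one
node in the support of $g$.
\end{lem}

\begin{proof}
Suppose not.  Signs outside the support do not matter, so $g$ vanishes at
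$\one$ and at every point with one negative coordinate.  Since
$g(\one)=0$, we can write $g(w)=\sum g_{pp'}\delta(w)_{pp'}$.  The point
that is negative only at $p$ gives $\sum_{p'}g_{pp'}=0$.  The point that
is negative only at $p$ and $p'$ then gives $-2g_{pp'}\ge0$.  Hence all
the $g_{pp'}$ vanish, a contradiction.
\end{proof}

\section{Constructing facets by simultaneous lifting}\label{sec:lift}

In this section we state the main result and reduce it to the
construction of certain functions on subcubes.

\begin{thm}\label{thm:main}
For all positive integers $s$ and $r$ there is an $n_0$ with the
following property.  For every $n\ge n_0$, the polytope $\CUT_n$ has a
facet $F$ such that
\[
\dim\bigl(F\cap F(g)\bigr)\le\dim F-r
\]
for every nonzero valid $g$ whose support has at most $s$ nodes.
\end{thm}

\begin{cor}\label{cor:conj}
For all large $n$, some facet of $\CUT_n$ is adjacent to no triangle
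facet.  More generally, for every positive integer $C$ and all large $n$,
some facet is adjacent to no facet whose orbit under permutations and
switchings has at most $n^C$ elements.
\end{cor}

\begin{proof}
A facet adjacent to $F$ meets it in dimension $\dim F-1$.  The first
statement is therefore the case $s=3$, $r=2$ of Theorem~\ref{thm:main}.

Suppose that a facet has a support of size $t$.  The graph of its nonzero
coefficients has no isolated node on the support, so it has at most $t/2$
components.  Switching thus gives at least $2^{t/2}$ distinct facets with
the same support, and the orbit has at least $\binom nt2^{t/2}$ elements.
For large $n$, this exceeds $n^C$ whenever $C<t\le n$.  The second
statement now follows from the case $s=C$, $r=2$.
\end{proof}

We turn to the lifting.  Split the nodes as $V=X\cup Y$ with $|Y|=m$, and
write sign vectors as $(x,\sigma)$ with $x\in\{\pm1\}^X$ and
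$\sigma\in\{\pm1\}^Y$.

\begin{defn}
A \emph{lifting system} consists of the following data.
\begin{enumerate}
\item A basis $y_1,\dots,y_m$ of $\R^Y$ made of sign vectors.  We write
  $\lambda_1,\dots,\lambda_m$ for the linear forms with
  $\sigma=\sum_i\lambda_i(\sigma)y_i$.
\item A set $S$ containing one vector from each pair $\pm\sigma$ of sign
  vectors in $\R^Y$ other than $\pm y_1,\dots,\pm y_m$.
\item A nonconstant $P\in\Q_X$ and nonnegative functions
  \[
  \varphi_i(x)=P(x)+\ell_i\cdot x+\gamma_i,\qquad i=1,\dots,m,
  \]
  on $\{\pm1\}^X$, such that each root set $Z_i=Z(\varphi_i)$ affinely
  spans $\R^X$.  We call these functions the \emph{slices}.
\end{enumerate}
\end{defn}

We want a facet whose restriction to the subcube $\sigma=y_i$ is
$\varphi_i$.  Put
\[
\ell(\sigma)=\sum_i\lambda_i(\sigma)\ell_i,\qquad
H(\sigma)=-\min_{x\in\{\pm1\}^X}\bigl(P(x)+\ell(\sigma)\cdot x\bigr).
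\]
The function $H$ is even, and $H(y_i)=\gamma_i$.  For $q\in\Q_Y$, the
function
\begin{equation}\label{eq:f}
f_q(x,\sigma)=P(x)+\ell(\sigma)\cdot x+q(\sigma)
\end{equation}
lies in $\Q_V$.  It is valid and has the prescribed slices exactly when
$q$ belongs to the polyhedron
\[
\Pi=\{q\in\Q_Y \mid q\ge H\text{ on }\{\pm1\}^Y,\
q(y_i)=\gamma_i\text{ for all }i\}.
\]

For $E\subseteq S$, let $T_E=E\cup\{y_1,\dots,y_m\}$, and let
$U_E\subseteq\R^{T_E}$ be the space of restrictions to $T_E$ of functions
in $\Q_Y$.  Define $A_i,B_i\in\R^{T_E}$ by
\[
A_i(\sigma)=\begin{cases}1&\text{if }\sigma=y_i,\\
                         0&\text{otherwise,}\end{cases}
\qquad
B_i(\sigma)=\begin{cases}\lambda_i(\sigma)&\text{if }\sigma\in E,\\
                         0&\text{otherwise.}\end{cases}
\]

\begin{defn}\label{def:adm}
A lifting system is \emph{admissible} if the following conditions hold.
\begin{enumerate}
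\item[(L1)] Every function of degree at most two on $\{\pm1\}^X$ that
  vanishes on $Z_m$ is a multiple of $\varphi_m$.
\item[(L2)] For each $\sigma\in S$, the only minimizer of
  $P(x)+\ell(\sigma)\cdot x$ on the cube is $x=\one$.
\item[(L3)] The polyhedron $\Pi$ is nonempty.
\item[(L4)] For each $E\subseteq S$, if $U_E$ contains the restriction of
  $H$ to $T_E$, then it contains all the $A_i$ and $B_i$.
\end{enumerate}
\end{defn}

Condition (L4) is the genericity condition.  It lets us prescribe an
affine function on one of the subcubes and zero on all the other roots.

\begin{thm}\label{thm:lift}
For every admissible lifting system there is a facet $F$ of $\CUT_n$ with
the following property.  Let $g$ be valid, and suppose that for $r$
values of $i$ the set
\begin{equation}\label{eq:common}
\{x\in Z_i\mid g(x,y_i)=0\}
\end{equation}
lies in an affine hyperplane of $\R^X$.  Then
$\dim(F\cap F(g))\le\dim F-r$.
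\end{thm}

\begin{proof}
The polyhedron $\Pi$ is nonempty, and it contains no line because every
value of $q$ is bounded below.  Let $q$ be a vertex, let $f=f_q$, and let
\[
E=\{\sigma\in S\mid q(\sigma)=H(\sigma)\}.
\]
Since $q$ is a vertex, no nonzero function in $\Q_Y$ vanishes on $T_E$.
By (L2), the roots of $f$ are
\begin{equation}\label{eq:roots}
\pm(x,y_i)\quad(x\in Z_i,\ 1\le i\le m)
\qquad\text{and}\qquad
\pm(\one,\sigma)\quad(\sigma\in E).
\end{equation}

We first show that $f$ defines a facet.  It is nonzero because $P$ is
nonconstant.  Let $h\in\Ann(Z(f))$.  By (L1), after subtracting a multiple
of $f$ we may assume that $h(\cdot,y_m)$ is identically zero.  Then $h$
contains no product $x_px_{p'}$, so
\[
h(x,\sigma)=x\cdot K\sigma+h'(\sigma)
\]
for a matrix $K$ and some $h'\in\Q_Y$.  For each $i$, the affine function
$h(\cdot,y_i)$ vanishes on $Z_i$, which affinely spans $\R^X$.  Hence
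$Ky_i=0$ for all $i$, and $K=0$.  Now $h'$ vanishes on $T_E$, so $h=0$.
Thus $F=F(f)$ is a facet.

Next, fix $i$ and a nonzero affine function
$\kappa(x)=\kappa_0+\kappa_1\cdot x$.  The functions $H$ and $q$ agree on
$T_E$, so (L4) gives a $q'\in\Q_Y$ whose restriction to $T_E$ is
$\kappa_0A_i-(\kappa_1\cdot\one)B_i$.  Define
\[
h_{i,\kappa}(x,\sigma)=\lambda_i(\sigma)\,(\kappa_1\cdot x)+q'(\sigma).
\]
This function lies in $\Q_V$ and satisfies
\[
h_{i,\kappa}(x,y_i)=\kappa(x),\qquad
h_{i,\kappa}(x,y_j)=0\ \ (j\ne i),\qquad
h_{i,\kappa}(\one,\sigma)=0\ \ (\sigma\in E).
\]
By (\ref{eq:roots}), its restriction to $Z(f)$ is nonzero exactly at the
points $\pm(x,y_i)$ with $x\in Z_i$ and $\kappa(x)\ne0$.  There is such a
point, because $Z_i$ affinely spans $\R^X$.

For each of the $r$ given indices $i$, choose a nonzero affine $\kappa$
that vanishes on the set (\ref{eq:common}).  The resulting $r$ functions
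$h_{i,\kappa}$ vanish on $Z(f)\cap Z(g)$.  Their restrictions to $Z(f)$
are nonzero on disjoint nonempty sets, and so are linearly independent.
Lemma~\ref{lem:codim} completes the proof.
\end{proof}

\section{An admissible lifting system}\label{sec:data}

Throughout this section $s$ and $r$ are fixed, and $k=s+1$.  We first
choose $Y$ and the basis, which do not depend on $n$.  We then let $X$
grow and choose the slices.

\subsection{The basis}

We begin with some sign vectors that show every small pattern many times.
Part (i) of the next lemma is a weak form of a theorem of \citet{Odl88}
on random sign vectors.  The range we need has a short proof, which we
include.

\begin{lem}\label{lem:random}
There are integers $m>R$, sign vectors $y_1,\dots,y_R\in\R^m$, and a
partition of $\{1,\dots,R\}$ into sets $I_1,\dots,I_k$ such that
\begin{enumerate}
\item[(i)] the $y_i$ are linearly independent, and the only sign vectors
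  in their span are $\pm y_1,\dots,\pm y_R$;
\item[(ii)] for each $c$ and each assignment of signs to at most $s$
  coordinates, at least $r$ of the vectors $y_i$ with $i\in I_c$ agree
  with that assignment.
\end{enumerate}
\end{lem}

\begin{proof}
Let each $I_c$ have $t=\lfloor\sqrt m\rfloor$ elements, so that $R=kt$,
and choose the $y_i$ independently and uniformly.  It suffices to check
(ii) on sets of exactly $s$ coordinates, so it fails with probability at
most $k(2m)^st^r(1-2^{-s})^{t-r}$.  A subspace of dimension $j$ contains at
most $2^j$ sign vectors, so the $y_i$ are dependent with probability at
most $2^{R-m}$.

Suppose that they are independent and that $y=\sum_i\alpha_iy_i$ is a sign
vector different from all $\pm y_i$.  Then $\alpha$ has at least two
nonzero entries.  The matrix with rows $y_i$ has $R$ independent columns,
and $\alpha$ is determined by these columns and the corresponding entries
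of $y$.  There are at most $(2m)^R$ choices for the positions of the
columns and for those entries of $y$.  Fix a choice and condition on the
chosen columns, so that $\alpha$ is fixed.  Each remaining column $\xi$
must satisfy $(\alpha\cdot\xi)^2=1$.  If $\alpha_i\alpha_j\ne0$ with
$i\ne j$, then $\xi_i\xi_j$ has a nonzero coefficient in
$(\alpha\cdot\xi)^2$.  Whatever the other entries of $\xi$ are, at least one
of the four values of $(\xi_i,\xi_j)$ therefore violates the equation.  So
this kind of failure has probability at most $(2m)^R(3/4)^{m-R}$.

All three bounds tend to zero as $m\to\infty$.
\end{proof}

We now extend these vectors to a basis that, together with its negative,
is cut out of the cube by a slab.  This is what will give (L2).

\begin{lem}\label{lem:slab}
The vectors of Lemma~\ref{lem:random} extend to a basis $y_1,\dots,y_m$ of
sign vectors for which there is an $a\in\R^m$ with
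\begin{equation}\label{eq:slab}
1-\frac1{4k}<a\cdot y_i<1\ \text{ for all }i,\qquad
|a\cdot\sigma|>1\ \text{ for all sign vectors }\sigma\notin\{\pm y_i\}_i .
\end{equation}
\end{lem}

\begin{proof}
We show by induction on $j\ge R$ that (\ref{eq:slab}) can be satisfied for
a linearly independent list $y_1,\dots,y_j$.  For $j=R$, choose $a_0$ with
$a_0\cdot y_i=1-1/(8k)$ for all $i\le R$.  By Lemma~\ref{lem:random}(i),
there is a vector $d$ orthogonal to $\pm y_1,\dots,\pm y_R$ and to no other
sign vector.  Take $a=a_0+\tau d$ with $\tau$ large.

Suppose that $a$ works for $y_1,\dots,y_j$, where $j<m$.  Choose $d\ne0$
orthogonal to these vectors, and move along the line $a+\tau d$.  The sign
vectors orthogonal to $d$ keep their inner products.  Each other pair
$\pm\sigma$ has a representative with $d\cdot\sigma>0$, and it satisfies
$|(a+\tau d)\cdot\sigma|=1$ at the two nonzero times
\[
\tau=\frac{\pm1-a\cdot\sigma}{d\cdot\sigma}.
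\]
Different representatives give different vectors $\sigma/(d\cdot\sigma)$.
Since the conditions (\ref{eq:slab}) are open, we can perturb $a$ so that
all these times are distinct.  There is at least one such time, and after
replacing $d$ by $-d$ if necessary there is a positive one.

At the first positive time, exactly one pair $\pm\sigma$ enters the slab.
Let $y_{j+1}$ be the member of this pair whose inner product is then $1$.
Slightly later, (\ref{eq:slab}) holds for $y_1,\dots,y_{j+1}$.  These vectors
are independent because $d\cdot y_{j+1}\ne0$.
\end{proof}

\subsection{The slices}

Partition $X$ into classes $X_1,\dots,X_k$ whose sizes differ by at most
one.  Let $b_c=k+c$, and give each node $p\in X_c$ the weight
$\beta_p=b_c$.  The ratio of two different numbers $b_c$ lies strictly
between $1/2$ and $2$, so none of them divides another.  Put
\[
u_p=\frac{1-x_p}2\in\{0,1\},\qquad v_c=\sum_{p\in X_c}u_p,\qquad
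L=\sum_cb_cv_c,\qquad M=\frac12\sum_{p\in X}\beta_p .
\]
Since $L=M-\beta\cdot x/2$, the function
\[
P=(L-M)^2=\tfrac14(\beta\cdot x)^2
\]
lies in $\Q_X$.  Every slice will differ from $P$ by an affine function.

A slice of \emph{type $0$} is a function $(L-j)(L-j-1)$ with $j\in\Z$.  It
is nonnegative because $L$ is an integer.  These are switchings of
hypermetric inequalities, for which many facet criteria are known
\citep[Chapter~28]{DL97}.  We prove the one that we need.

\begin{lem}\label{lem:type0}
Fix $\eta>0$.  Suppose that $|X|$ is large in terms of $k$ and $\eta$, and
that $\eta M\le j+\frac12\le M$.  Then the roots of
$\varphi=(L-j)(L-j-1)$ affinely span $\R^X$, and every function of degree
at most two that vanishes on them is a multiple of $\varphi$.
\end{lem}

\begin{proof}
Let $b=(b_1,\dots,b_k)$ and $d_0=(-1,1,0,\dots,0)$, so that
$b\cdot d_0=1$.  Let $d_1,\dots,d_{k-1}$ be linearly independent integer
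vectors orthogonal to $b$.  The point with coordinates $j|X_c|/(2M)$ lies
on the hyperplane $b\cdot v=j$.  By rounding it and adding a multiple of
$d_0$, we obtain an integer point $v^*$ on this hyperplane, at a distance
bounded in terms of $k$.  Put
\[
G=\Bigl\{v^*+\sum_{i=0}^{k-1}t_id_i \Bigm| t_0\in\{0,1\},\
t_1,\dots,t_{k-1}\in\{0,1,2\}\Bigr\}.
\]
For large $|X|$, every $v\in G$ satisfies $2\le v_c\le|X_c|-2$ for all $c$.
Every $u$ whose vector of class sums lies in $G$ is a root of $\varphi$.  A
polynomial in $v$ of degree at most two that vanishes on $G$ vanishes on
both hyperplanes $b\cdot v=j$ and $b\cdot v=j+1$.  It is therefore a multiple
of $(b\cdot v-j)(b\cdot v-j-1)$, and it is zero if it is affine.

Consider an affine function of $u$ that vanishes whenever the class sums
lie in $G$.  Exchanging a one and a zero within a class shows that its
coefficients are constant on each class.  So it is an affine function of
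$v$, and hence zero.  This proves the first claim.

Now let $h$ be multilinear in $u$, of degree at most two, and zero on the
roots.  Take distinct $p,p'\in X_c$, and let $h^*$ be obtained from $h$ by
exchanging $u_p$ and $u_{p'}$.  Then
\[
h-h^*=(u_p-u_{p'})\,\psi,
\]
where $\psi$ is affine in the other variables.  The root set is invariant
under the exchange.  Setting $u_p=1$ and $u_{p'}=0$, we see that $\psi$
vanishes whenever the class sums on $X\setminus\{p,p'\}$ lie in the
translate of $G$ obtained by lowering $v_c$ by one.  Such points still have
a zero and a one in every class, so the argument of the previous paragraph
gives $\psi=0$.  Thus $h$ is invariant under permutations within classes.
It is therefore a polynomial of degree at most two in $v$, and hence a
multiple of $\varphi$.
\end{proof}

The other slices have roots that are almost constant outside one class.
For $1\le c\le k$ and $\nu\in\Z$, let $N_c(\nu)=\rho(b_c-\rho)$, where
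$\rho\in\{0,\dots,b_c-1\}$ is the residue of $\nu$ modulo $b_c$.  A slice of
\emph{type $c$} is a function
\begin{equation}\label{eq:typec}
\varphi=(L-b_cj)(L-b_cj-b_c)+\sum_{p\in X\setminus X_c}N_c(\beta_p)\,u_p ,
\qquad j\in\Z .
\end{equation}
Its nonnegativity comes from subadditivity on a cyclic group, as for the
cutting planes of \citet{Gom69}.

\begin{lem}\label{lem:typec}
If $1\le j\le|X_c|-1$, then the function (\ref{eq:typec}) is nonnegative
and its roots affinely span $\R^X$.  At each root, $u_p=1$ for at most one
$p\in X\setminus X_c$.
\end{lem}

\begin{proof}
For residues $\rho$ and $\rho'$ we have
\[
N_c(\rho)+N_c(\rho')-N_c(\rho+\rho')=
\begin{cases}
2\rho\rho'&\text{if }\rho+\rho'\le b_c,\\
2(b_c-\rho)(b_c-\rho')&\text{if }\rho+\rho'\ge b_c.
\end{cases}
\]
So $N_c$ is subadditive, and strictly so on two nonzero residues.  Let
$\nu=L-b_cj$.  With sums running over $p\in X\setminus X_c$, we have
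$\nu\equiv\sum\beta_pu_p\pmod{b_c}$, and therefore
\[
\varphi=\bigl[\nu(\nu-b_c)+N_c(\nu)\bigr]
+\Bigl[\sum N_c(\beta_p)u_p-N_c\Bigl(\sum\beta_pu_p\Bigr)\Bigr].
\]
Both brackets are nonnegative.  The first is zero exactly when
$0\le\nu\le b_c$.  No $\beta_p$ in the second is divisible by $b_c$, so it is
zero exactly when at most one of its variables $u_p$ equals $1$.

The roots are thus of two kinds.  Either $u$ vanishes outside $X_c$ and
$v_c\in\{j,j+1\}$, or $u_p=1$ for exactly one $p$ outside $X_c$ and
$v_c=j-\lfloor\beta_p/b_c\rfloor\in\{j-1,j\}$.  Roots of the first kind
affinely span the coordinate subspace of the variables in $X_c$.  A root of
the second kind exists for every $p$ outside $X_c$.  Together they affinely
span the whole space.
\end{proof}

\begin{exmp}[Slices for the triangle facets]
For $s=3$ there are four classes, and $L=5v_1+6v_2+7v_3+8v_4$.  A slice of
type $1$ is
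\[
(L-5j)(L-5j-5)+4v_2+6v_3+6v_4 .
\]
Its roots are the points with class sums
\[
(j,0,0,0),\quad(j+1,0,0,0),\quad(j-1,1,0,0),\quad(j-1,0,1,0),\quad(j-1,0,0,1).
\]
Take three nodes $p,p',p''\in X_2$, and the triangle function that is
positive exactly when $x_p\ne x_{p'}=x_{p''}$.  Among the roots of the slice,
it is positive exactly when $u_p=1$.  The common roots therefore lie in the
hyperplane $u_p=0$, as Theorem~\ref{thm:lift} requires.  This holds for
every $j$ in the range of Lemma~\ref{lem:typec}, which leaves us free to
choose $j$ generically.
\end{exmp}

\subsection{Choosing the parameters}

We now combine the basis and the slices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$, $y_1,\dots,y_m$, $I_1,\dots,I_k$ and $a$ from
Lemmas~\ref{lem:random} and~\ref{lem:slab}, and identify the $m$ coordinates
with $Y$.  Let $S$ be the set of sign vectors with $a\cdot\sigma>1$.  We have
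$a\cdot\sigma=\sum_i\lambda_i(\sigma)(a\cdot y_i)$, and the inequalities
(\ref{eq:slab}) are strict.  So there is an $\eta>0$ such that, whenever
$|\zeta_i-a\cdot y_i|\le\eta$ for all $i$,
\begin{equation}\label{eq:margin}
1-\frac1{4k}\le\zeta_i\le1-\eta\ \text{ for all }i,\qquad
\sum_i\lambda_i(\sigma)\zeta_i\ge1+\eta\ \text{ for all }\sigma\in S .
\end{equation}
All of these data depend only on $s$ and $r$, as do the implied constants
below.  Let $|X|=n-m$ with $n$ large.  Then $M$ has order $n$.

\medskip\noindent\emph{The slices.}
Give the index $i$ type $c$ if $i\in I_c$, and type $0$ if $i>R$.  In
particular $m$ has type $0$.  A slice of the type of $i$, with integer
parameter $j_i$, can be written as
\[
\varphi_i=(L-\theta_i)^2+\varepsilon_i\cdot x+e_i ,
\]
where $\theta_i=j_i+\frac12$ for type $0$ and $\theta_i=b_c(j_i+\frac12)$
for type $c$.  The vector $\varepsilon_i$ has entries $O(1)$, the number
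$e_i$ is $O(n)$, and neither depends on $j_i$.  With $z_i=M-\theta_i$, this
becomes $\varphi_i=P+\ell_i\cdot x+\gamma_i$, where
\[
\ell_i=-z_i\beta+\varepsilon_i,\qquad\gamma_i=z_i^2+e_i .
\]

As $j_i$ varies, $z_i$ runs through an arithmetic progression with
difference at most $2k$.  Let $\Lambda_i$ be the set of its terms with
$|z_i/M-a\cdot y_i|\le\eta$, and let
$\Lambda=\Lambda_1\times\dots\times\Lambda_m$.  Each $|\Lambda_i|$ tends to
infinity with $n$.  For $z\in\Lambda$, (\ref{eq:margin}) gives
\[
\eta M\le\theta_i\le M/(4k).
\]
Since $M\le k|X|\le2k^2|X_c|$ and $b_c>k$, an index of type $c\ge1$ has
$1\le j_i<|X_c|/2$ for large $n$.  Lemmas~\ref{lem:type0}
and~\ref{lem:typec} therefore apply.  Every $z\in\Lambda$ defines a lifting
system, and this system satisfies (L1).

\medskip\noindent\emph{Condition (L2).}
Write $z(\sigma)=\sum_i\lambda_i(\sigma)z_i$ and
$\varepsilon(\sigma)=\sum_i\lambda_i(\sigma)\varepsilon_i$.  Let
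$\sigma\in S$, so that $z(\sigma)\ge(1+\eta)M$ by (\ref{eq:margin}).  We have
\[
P(x)+\ell(\sigma)\cdot x=(M-L)^2-2z(\sigma)(M-L)+\varepsilon(\sigma)\cdot x .
\]
At $x=\one$ we have $L=0$.  The value at $x$ minus the value at $\one$ is
\[
L^2+2\bigl(z(\sigma)-M\bigr)L-2\,\varepsilon(\sigma)\cdot u
\ \ge\ 2\bigl(\eta M-\|\varepsilon(\sigma)\|_\infty\bigr)L .
\]
For large $n$ this is positive whenever $x\ne\one$.  Thus (L2) holds for
every $z\in\Lambda$, and
\begin{equation}\label{eq:H}
H(y_i)=z_i^2+e_i,\qquad
H(\sigma)=2Mz(\sigma)-M^2-\varepsilon(\sigma)\cdot\one\quad(\sigma\in S).
\end{equation}

\medskip\noindent\emph{Condition (L3).}
The function $q(\sigma)=z(\sigma)^2+\sum_ie_i\lambda_i(\sigma)^2$ lies in
$\Q_Y$ and satisfies $q(y_i)=\gamma_i$.  For $\sigma\in S$ and large $n$,
\[
q(\sigma)-H(\sigma)=\bigl(z(\sigma)-M\bigr)^2+O(n)\ge\eta^2M^2-O(n)>0 .
\]
Both $q$ and $H$ are even, so $q\in\Pi$.  Thus (L3) holds for every
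$z\in\Lambda$.

\medskip\noindent\emph{Condition (L4).}
Call $E\subseteq S$ \emph{bad} if $U_E$ fails to contain some $A_i$ or some
$B_i$.  By (\ref{eq:H}), the restriction of $H$ to $T_E$ is
\[
\sum_{i=1}^m\bigl(z_i^2A_i+2Mz_iB_i\bigr)+H_0,
\]
where $H_0$ does not depend on $z$.  If $E$ is bad, choose a linear
functional on $\R^{T_E}$ that vanishes on $U_E$ but not on all the $A_i$ and
$B_i$.  Its value on the displayed vector is a nonconstant polynomial
$\pi_E(z)$ of degree at most two.  The product of the $\pi_E$ over all bad
$E$ is a nonzero polynomial of degree at most $2^{|S|+1}$, a bound that does
not depend on $n$.  For large $n$, every $\Lambda_i$ has more elements than
this degree, so the product is nonzero at some $z\in\Lambda$.  For this $z$
and every bad $E$, the restriction of $H$ lies outside $U_E$.  This is (L4).

\medskip\noindent\emph{The intersections.}
We now have an admissible lifting system.  Let $F$ be the facet given by
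Theorem~\ref{thm:lift}.  Let $g$ be a nonzero valid function whose support
$J$ has at most $s$ nodes, and take $w^*$ from Lemma~\ref{lem:flip}.  Since
$k=s+1$, some class $X_c$ is disjoint from $J$.  By
Lemma~\ref{lem:random}(ii), there are $r$ indices $i\in I_c$ for which $y_i$
agrees with $w^*$ on $J\cap Y$.

If $w^*$ has a negative coordinate $p\in X$, then $p\in J$ and so
$p\notin X_c$; put $\kappa=u_p$.  Otherwise put
$\kappa=1-\sum_{p\in X\setminus X_c}u_p$.  In both cases $\kappa$ is a
nonconstant affine function of $x$.  Let $i$ be one of the $r$ indices, and
let $x\in Z_i$ satisfy $\kappa(x)\ne0$.  By Lemma~\ref{lem:typec}, $x$ has at
most one negative coordinate outside $X_c$, and so it agrees with $w^*$ on
$X\setminus X_c$.  Then $(x,y_i)$ agrees with $w^*$ on $J$, and
$g(x,y_i)=g(w^*)>0$.  Hence the set (\ref{eq:common}) lies in the hyperplane
$\kappa=0$ for each of the $r$ indices.  Theorem~\ref{thm:lift} gives
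$\dim(F\cap F(g))\le\dim F-r$.
\end{proof}

\section{Summary}

For all large $n$, the cut polytope $\CUT_n$ has a facet that is adjacent to
no triangle facet.  The same is true with the triangle facets replaced by
all facets supported on at most $s$ nodes, for any fixed $s$.  One round of
adjacency decomposition, started from a fixed finite list of inequalities,
therefore cannot find all orbits of facets for every $n$.

Two questions remain.  Our construction needs a very large number of nodes,
so it does not locate the least $n$ for which the conjecture fails; by
\citet{DD16}, that number is at least $9$.  Also, we have shown only that
some facets are at distance at least two from the triangle facets.  The
argument does not decide whether the diameter of the ridge graph is bounded
as $n$ grows.

\end{document}
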